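# The competition for partners at every connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanoria, Min and Qian described the man-optimal stable matching of a random market with lists of length $d=o(\log^2 n)$ and small imbalance $k$. We treat every list length and every stable matching. For $d\to\infty$ and $1\le|k|=o(n)$, the short side has average rank asymptotic to $\min\{\sqrt d,\log(n/|k|)\}$, so the threshold for strong competition is $\log^2(n/|k|)$. We describe the transition window and find the limit laws of the number of unmatched agents. This proves a conjecture of Potukuchi and Singh. It also proves a conjecture of Kanoria, Min and Qian under two restrictions, neither of which can be dropped.

## 1. Introduction

### The model

There are $m=n+k$ men and $n$ women, with $n/C\le m\le Cn$ for a fixed $C$. Each man independently ranks a uniformly random ordered list of $d$ distinct women, where $1\le d\le n$. Each man–woman pair has an independent uniform *mark* in $[0,1]$. A woman ranks the men who list her, preferring smaller marks. This is the model of [KMQ].

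Let $U_M,U_W$ be the numbers of single men and women in a stable matching, and let $V=\min(U_M,U_W)$. Let $R_M,R_W$ be the average ranks that men and women give their partners. As in [KMQ], a single agent's rank is their list length plus one.

Limits are taken as $n\to\infty$, and "whp" means with probability tending to 1. The symbols $O,\lesssim,\asymp$ hide constants that may depend on $C$. Estimates for "every stable matching" are uniform over those matchings.

### Previous results

- Kanoria, Min and Qian [KMQ, Theorem 1] assume $d\to\infty$, $d=o(\log^2n)$ and $|k|\le n^{1-\epsilon}$. For the man-optimal matching they prove $R_M,R_W=\sqrt d+O(d^{1/4})$ and $U_M,U_W=ne^{-\sqrt d+O(d^{1/4})}$ whp. They also give one-sided rank bounds for $\log^2n\ll d\ll n$, and conjecture a sharp threshold at $\log^2(n/|k|)$.
- Allman, Ashlagi, Saberi and Yu [AASY] extend the rank estimate of order $\sqrt d$ to all stable matchings, still for $d=o(\log^2n)$.
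- Potukuchi and Singh [PS] locate the threshold for $V=0$ at $(1+o(1))\log n\cdot\log\frac{n}{|k|+1}$ when $k=o(n)$, in the Erdős–Rényi version of the model. Pittel [P24] also studies that version for $k=0$.
- For $1\le k=o(n)$, [PS] proves $\mathbb E R_M\ge(1-o(1))d/\log(n/k)$ in the man-optimal matching. The arXiv version conjectures that this is tight when $k/n\gg e^{-\sqrt d}$.
- Unbalanced markets with complete lists are treated in [AKL, P19]. Fixed-point descriptions like the one below are due to Arnosti, for bounded lists [A15] and in a continuum model [A22].

### New results

For $s>0$ put
$$p(s)=\frac{1-e^{-s}}s,\qquad f(s)=m(1-p(s))^d,\qquad g(s)=ne^{-s}.$$
The function $f-g$ increases from $-n$ to $m$, so there is a unique $s_*$ with $f(s_*)-g(s_*)=k$. Define
$$u_M=f(s_*),\quad u_W=g(s_*),\quad r_M=\frac{ns_*+u_M}m,\quad r_W=\frac{md\,p(s_*)+u_W}n .$$
Let $u=\max(u_M,u_W)$ and $v=\min(u_M,u_W)$, so that $u=v+|k|$. Finally put
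$$H(x)=\sqrt x\,\log\frac{e^2(m+n)}x,\qquad b=\log\frac n{|k|},\qquad w=ne^{-\sqrt d-1/4}.$$

**Theorem 1 (all list lengths).** There is a constant $C_0$ such that, with probability $1-O(1/n)$,
$$|V-v|=O\big(\sqrt{v\log n}+\log n\big),$$
and, if $u\ge C_0\log n$, every stable matching satisfies
$$R_M/r_M,\ R_W/r_W=1+O(\delta),\qquad \delta=\sqrt{\log n}\,/H(u).$$

In the range of [KMQ, Theorem 1], all these relative errors are at most $n^{-1/2+o(1)}$.

**Theorem 2 (sharp threshold).** Let $d\to\infty$ and $1\le|k|=o(n)$. Whp, in every stable matching, the average ranks of the short and long sides satisfy
$$R_{\rm short}\sim\min\{\sqrt d,\ b\},\qquad R_{\rm long}\sim\max\{\sqrt d,\ d/b\}.$$
If $k\ge1$, then also $\mathbb ER_M\sim\max\{\sqrt d,d/b\}$ in the man-optimal matching, which proves the conjecture of [PS]. If instead $k=0$ and $d\le(1+o(1))\log^2n$, then whp $R_M\sim R_W\sim\sqrt d$ in every stable matching.

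**Theorem 3 (limit laws).**

(a) If $v\to\infty$, then $V/v\to1$ in probability, and every stable matching has $R_M/r_M,\ R_W/r_W=1+o_P(1/\log n)$.

(b) If $v\to\lambda\in(0,\infty)$ and $|k|\to\infty$, then $V\Rightarrow\mathrm{Poisson}(\lambda)$.

(c) Let $k$ be fixed, let $d=\log^2n+(c+o(1))\log n$, and put $\lambda=e^{-c-1/2}$. Then for each $j\ge1$,
$$\mathbb P(V\ge j)\to\mathbb P\big(\Gamma_j\,\Gamma'_{j+|k|}\le\lambda\big),$$
where $\Gamma_j,\Gamma'_{j+|k|}$ are independent unit-scale Gamma variables with the indicated shapes.

In particular, for $k=0$ the probability that everyone is matched tends to
$$\int_0^\infty e^{-x-\lambda/x}dx=2\sqrt\lambda\,K_1(2\sqrt\lambda),$$
where $K_1$ is the modified Bessel function.

**Corollary 4 (the transition window).** Let $d\to\infty$, $w\to\infty$ and $k/w\to2\sinh\theta$ with $\theta\in\mathbb R$. Whp $U_M\sim we^{\theta}$ and $U_W\sim we^{-\theta}$, and every stable matching has
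$$R_M=\sqrt d+\tfrac14+\theta+o(1),\qquad R_W=\sqrt d-\tfrac14-\theta+o(1).$$

The whole range of [KMQ, Theorem 1] lies in the case $\theta=0$. Section 6 applies these results to the conjecture of [KMQ].

### Results we use

**(F1)** Man-proposing deferred acceptance (DA) finds the man-optimal stable matching $\mu_M$, which is the worst stable matching for every woman. The symmetric statement holds for the woman-optimal matching. All stable matchings have the same single agents [RS].

**(F2)** Suppose the agents of one side append entries to their lists. In each of the two extreme stable matchings, their ranks weakly increase, and every agent of the other side is weakly better off [RS, Theorem 2.24]. In particular, $U_M$ and $U_W$ are stochastically decreasing in $d$.

**(F3)** With complete uniform lists and sides of sizes $n_1<n_2$, whp the short side's average rank is at most $(1+o(1))\frac{n_2}{n_1}\log\frac{n_2}{n_2-n_1}$ in every stable matching [AKL].

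We pass to subsequences freely when splitting into cases.

## 2. A description of all stable matchings

For a matching $\mu$ with $\ell$ pairs, let $y_j$ be the mark of woman $j$'s husband, with $y_j=1$ if she is single. Put
$$Y=\sum_jy_j,\quad q=Y/n,\quad A=mR_M-U_M,\quad B=nR_W-U_W,\quad \eta=\sqrt{\log n/n}.$$

**Proposition 5.** With probability $1-O(1/n)$, each stable matching $\mu$ has a parameter $s=s(\mu)$, with $1\lesssim s\lesssim d$, such that
$$\sqrt{U_M}=\sqrt{f(s)}+O(\sqrt{\log n}),\qquad \sqrt{U_W}=\sqrt{g(s)}+O(\sqrt{\log n}),\tag{1}$$
$$\frac A{ns},\ \ \frac B{md\,p(s)},\ \ \frac Y{np(s)}\ =\ 1+O(\eta).\tag{2}$$

The proof develops the first-moment integrals of Knuth [K] and Pittel [P92]. Relation (2) contains an analogue of Pittel's law of the hyperbola.

*Proof.* **Step 1: regularity.** Call a matching *regular* if $\ell\ge c_0n$, $q\le1-c_0$, and $Y-y_j\ge c_0$ for all $j$. For a small constant $c_0>0$, all stable matchings are regular with probability $1-e^{-\Omega(n)}$. Indeed, both of the following hold with that probability.

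- By bounded differences, $\Omega(n)$ women are the first choice of a man whose mark is at most $1/2$. Stability forces $y_j\le1/2$ for each of them.
- By Chernoff's bound, $\Omega(n)$ women have all $m$ marks above $1/(2m)$.

Put $q_j=(Y-y_j)/(n-1)$, so that $q_j-q=(q-y_j)/(n-1)$. Regularity gives
$$q_j\asymp q,\qquad \sum_j|q_j-q|\le4q.\tag{3}$$

**Step 2: summing over husbands.** Fix the set $S$ of $\ell$ matched women and regular marks $y\in[0,1]^S$. For a statistic $\Xi\ge0$, let
$$I(\Xi)=\sum_\mu\mathbb E\big[\Xi\,\mathbf 1\{\mu\text{ is a stable matching}\}\ \big|\ \text{the pairs of $\mu$ have marks }y\big].$$
The sum is over the $\binom m\ell\ell!$ assignments of husbands to $S$. Write $\beta(N,\pi;i)=\mathbb P(\mathrm{Bin}(N,\pi)=i)$.

Call an entry $j$ on a man's list *interested* if its mark is below $y_j$. Stability means that each matched man lists his wife before all his interested entries, and each single man has no interested entry. These conditions are independent across men.

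Maclaurin's inequality says that the expected product of $a$ nonnegative numbers sampled without replacement is at most the $a$-th power of the population mean. So a single man meets his condition with probability at most $(1-q)^d$. The husband of $j$ meets his, with $j$ in position $a$, with probability at most $(1-q_j)^{a-1}/n$.

For $x\in\{q,(1\pm\eta)q\}$ define
$$z=\frac{1-x}{1-q},\qquad \Xi_x=(x/q)^\ell z^{A-\ell},\qquad \phi(t)=\sum_{a=1}^d(1-t)^{a-1}.$$
A single man contributes $d$ to $A-\ell$, and a matched man of rank $a$ contributes $a-1$. Hence, with $x_j=1-z(1-q_j)=x+z(q_j-q)$,
$$I(\Xi_x)\le\binom m\ell\ell!\,(1-x)^{d(m-\ell)}\prod_{j\in S}\frac{x\,\phi(x_j)}{Y}.$$
By (3), $q\lesssim x_j\le1$ and $\sum_j|x_j-x|=O(q)$. Since $\phi(t)$ is nonincreasing and $t\phi(t)=1-(1-t)^d$ is increasing, $\phi(x_j)\le\phi(x)\max(1,x/x_j)$. Thus $\prod_{j\in S}\phi(x_j)\lesssim\phi(x)^\ell$, and
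$$I(\Xi_x)\lesssim\ell!\,Y^{-\ell}\,\beta\big(m,(1-x)^d;m-\ell\big).\tag{4}$$

Next, for $h=\pm\eta/(1+dq)$ define $\Xi'_h=(1+h)^B(1+hq)^{-md}$. In a stable matching, $B$ is the sum of $Z+1$ over the matched men, where $Z$ counts a man's interested entries.

The husband of $j$ lists her with probability $d/n$. Given this and $Z$, she precedes all his interested entries with probability $1/(Z+1)$. Maclaurin's inequality gives $\mathbb Et^Z\le(1+(t-1)q_j)^{d-1}$ for $t\ge0$. His factor is therefore
$$\frac dn\,\mathbb E\frac{(1+h)^{Z+1}}{Z+1}=\frac dn\int_0^{1+h}\mathbb Et^Z\,dt\le\frac{\psi(q_j)}{nq_j},\qquad \psi(x)=(1+hx)^d-(1-x)^d .$$
For $x$ between $q$ and $q_j$, we have $|h|dx=O(\eta\min(1,dx))$. Hence $\psi(x)\gtrsim\min(1,dx)$ and $|x\psi'(x)|\lesssim\min(1,dx)$. By (3), replacing every $q_j$ by $q$ changes the product of these factors by a bounded multiple. The binomial theorem then gives
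$$I(\Xi'_h)\lesssim\ell!\,Y^{-\ell}\,\frac{\binom m\ell\psi(q)^\ell(1-q)^{d(m-\ell)}}{(1+hq)^{md}}\le\ell!\,Y^{-\ell}.\tag{5}$$

**Step 3: integrating over marks.** Round $Y$ down to an integer power $Y_0$ of $1+1/n$, and define $s=\ell/Y_0\ge c_0$. There are $O(n^2\log n)$ possible pairs $(\ell,Y_0)$. For each pair $sY\le\ell+1$, so Stirling's formula gives $\ell!\,Y^{-\ell}\lesssim\sqrt n\,s^\ell e^{-sY}$. Moreover, for fixed $s$,
$$\binom n\ell\int_{[0,1]^\ell}s^\ell e^{-sY}\,dy=\beta(n,e^{-s};n-\ell).$$
Consider the six statistics
$$\frac1{\beta(n,e^{-s};U_W)},\qquad\frac1{\beta(m,(1-q)^d;U_M)},\qquad\Xi_{(1\pm\eta)q},\qquad\Xi'_{\pm|h|}.$$
By (4), (5) and $\Xi_q=1$, the sum of any one of them over all regular stable matchings has expectation $O(n^{5/2}\log n)$. By Markov's inequality, with probability $1-O(1/n)$, all six are at most $n^4$ in every stable matching.

**Step 4: reading off the estimates.** Chernoff's bound implies $\beta(N,\pi;i)\le\exp(-(\sqrt i-\sqrt{N\pi})^2)$. Applied to the first statistic, this gives the second half of (1). Consequently $\ell=n(1-e^{-s})(1+O(\eta))$, and so $q=p(s)(1+O(\eta))$.

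The second statistic gives the first half of (1), with $q$ in place of $p(s)$. Replacing $q$ by $p(s)$ costs $O(\sqrt m\,\eta)$, because $(1-x)^{d/2}$ has uniformly bounded derivative with respect to $\log x$ on $(0,1-c_0/2]$.

For both signs,
$$4\eta^2n\ge\log\Xi_{(1\pm\eta)q}=\pm\eta\,\frac{\ell-Aq}{1-q}+O\big(\eta^2(\ell+Aq)\big).$$
Thus $A=(\ell/q)(1+O(\eta))=ns(1+O(\eta))$. Since $A\le md$, we also get $s\lesssim d$ and $dq\gtrsim1$.

Finally, $4\eta^2n\ge\log\Xi'_h\ge(h-h^2)B-hmdq$ for both signs of $h$. This gives $B=mdq(1+O(\eta))$. ∎

## 3. Proofs of Theorems 1 and 2

The equation for $s_*$ reads $ns_*p(s_*)=m(1-(1-p(s_*))^d)$, so $m/n\le s_*\le md/n$. For $1\lesssim\sigma\lesssim d$,
$$\sigma(\log f)'(\sigma)=d\,\frac{p(\sigma)-e^{-\sigma}}{1-p(\sigma)}\asymp \frac d\sigma\asymp\log\frac m{f(\sigma)},\qquad-\sigma(\log g)'(\sigma)=\sigma=\log\frac n{g(\sigma)}.\tag{6}$$
Both quantities are $\gtrsim1$. Hence for $F\in\{f,g\}$,
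$$\big|\sigma(\sqrt F)'(\sigma)\big|\asymp H(F(\sigma)).\tag{7}$$
The function $H$ is increasing on $(0,m+n]$. So $\eta\lesssim\delta\lesssim1/\log n$ when $u\ge\log n$, and $\delta=o(1/\log n)$ when $u/\log n\to\infty$.

**Proof of Theorem 1.** Work on the event of Proposition 5. Put
$$\Delta=V-v=U_M-u_M=U_W-u_W.$$
One of $f(s)-u_M$ and $g(s)-u_W$ is nonnegative and the other is nonpositive. So (1) bounds $\Delta$ from both sides, giving $|\Delta|=O(\sqrt{u\log n}+\log n)$. This suffices when $u<C_0\log n$.

Otherwise, choose $F\in\{f,g\}$ with $F(s_*)=u$, and let $\tilde F$ be the other function. By (1), $\sqrt{F(s)}=\sqrt u+O(\sqrt{\log n})$. If $C_0$ is large, then $F\asymp u$ between $s$ and $s_*$, and (7) yields
$$s=s_*(1+O(\delta)).\tag{8}$$
The monotone function $\tilde F$ is $O(u)$ at $s$ and at $s_*$, hence also between them. By (7) and (8), $\sqrt{\tilde F(s)}=\sqrt v+O(\sqrt{\log n})$. Now (1) gives the bound on $V$.

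The rank estimates follow from (2), (8), $\Delta=O(\eta n)$ and $|\sigma(\log p)'(\sigma)|\le1$. ∎

**Proof of Theorem 2.** *Case 1: $u\ge C_0\log n$.* The product $s_*\cdot dp(s_*)=d(1-e^{-s_*})$ tends to infinity. Hence $v=o(n)$, and so $u=o(n)$. It follows that
$$r_M\sim s_*=\log(n/u_W),\qquad r_W\sim dp(s_*)\sim\log(n/u_M),\qquad r_Mr_W\sim d.$$
By Theorem 1, $R_{\rm short}\sim\log(n/u)$ and $R_{\rm long}\sim\log(n/v)$, and their product is asymptotic to $d$. Since $u=v+|k|$,
$$\log(n/u)=\min\{\log(n/v),\,b\}+O(1),$$
where $b=\infty$ if $k=0$. These relations give the stated asymptotics.

*Case 2: $u<C_0\log n$.* Theorem 1 and (1) give $f(s),g(s)=O(\log n)$. By (2), every stable matching then satisfies
$$R_M,R_W\ge(1-o(1))\log n,\qquad R_MR_W\sim d.\tag{9}$$
In particular $d\ge(1-o(1))\log^2n$, and the claim for $k=0$ follows. For $k\ne0$ we have $b\sim\log n$, so it remains to show $R_{\rm short}\le(1+o(1))\log n$. If the men are short, this follows from (F2) and (F3).

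If the women are short, we compare with an Erdős–Rényi market, as in [PS]. Put $\xi=(\log n)^{-1/4}$, and shorten the men's lists to independent $\mathrm{Bin}(n,(1-\xi)d/n)$ lengths. Whp all these lengths are at most $d$, and every woman has degree $(1+o(1))d$ both before and after shortening.

Up to total variation distance $o(1)$, the shortened market has an Erdős–Rényi graph and uniform preferences. Such a market also arises from a complete market by truncating the *women's* lists. By (F2) and (F3), the women's average rank in its man-optimal matching $\mu'$ is whp at most $(1+o(1))\log n$.

By (F1) and (F2), each woman does at least as well in every stable matching of the original market as in $\mu'$. Condition on both graphs and on the preference orders of the shortened market. The deleted entries are then interleaved uniformly in each woman's list. Restoring them multiplies her rank of her $\mu'$-outcome by a factor that is at least 1 and has mean $1+o(1)$. Markov's inequality, applied to the total increase, gives the upper bound.

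Finally, in both cases the upper bound on $R_{\rm long}$ holds with probability $1-O(1/n)$; in Case 2 it follows from (9) alone. Since $R_M\le d+1$, the claim about $\mathbb ER_M$ follows. ∎

## 4. An exactly solvable proposal process

Theorem 1 cannot resolve counts below order $\log n$. For these we analyse DA directly.

Take independent uniform *cards* $(j,y)\in[n]\times[0,1]$, each showing a woman and a mark. Let $L_t$ be the number of women appearing on the first $t$ cards, and let $N_t=n-L_t$. We run two processes on the same cards.

**The real process.** There is an infinite supply of men, one of whom is active and draws the next card.

- If he has already proposed to its woman, the card is *discarded*. Otherwise he proposes to her with its mark.
- A single woman accepts, and a new man becomes active.
- A matched woman keeps the man with the smaller mark, and the rejected man becomes active. After his $d$-th rejection, a man is *exhausted* and a new man replaces him.

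Discarding repeats is the device of Wilson and Knuth (see [K]). The infinite supply of men and the following stopping time are from [KMQ]. Let $X_t$ count the men exhausted after $t$ cards. Then $X_t-N_t$ increases by 0 or 1 at each step, and DA for the first $m$ men ends at
$$\tau=\min\{t:X_t-N_t=k\}.$$
We have $U_M=X_\tau$ and $U_W=N_\tau$. Also, $A(\mu_M)$ equals $\tau$ minus the number of cards discarded by then.

**The ideal process.** An active *token* draws the next card. If the woman is new, she holds the token and a new token becomes active. Otherwise she keeps the token whose card has the smaller mark, and the other token is rejected and becomes active. Nothing is discarded or exhausted. After $t$ cards there are $L_t+1$ tokens. Let $\rho_i(t)$ count the rejections of token $i$.

Let $\mathcal G_t$ be generated by the unordered set of the first $t$ cards and the sequence of all later cards.

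**Lemma 6.** Given $\mathcal G_t$, the vector $(\rho_1(t),\dots,\rho_{L_t+1}(t))$ is uniform among the nonnegative integer vectors with sum $t-L_t$.

*Proof.* Among the first $t$ cards, call each woman's smallest card a *winner* and all other cards *losers*. Condition also on the relative order of the winners and on that of the losers. The remaining randomness is a uniform choice among their $\binom t{L_t}$ interleavings.

By time $t$ every loser has been rejected, and a token that drew a winner has not drawn again. So token $i$ draws $\rho_i(t)$ losers, followed by at most one winner.

The vector $\rho(t)$ therefore determines the interleaving. To recover it, rerun the process. Give the active token $i$ the next loser if it has drawn fewer than $\rho_i(t)$ cards, and the next winner otherwise. There are exactly $\binom t{L_t}$ vectors with the given sum, so this injection is a bijection. ∎

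**Lemma 7.** Let $T_0=\sigma_0n$, where $1\lesssim\sigma_0\lesssim\log n$ and $\sigma_0\log n\lesssim d\lesssim\log^2n$. Whp,
$$X_t=\sum_i\lfloor\rho_i(t)/d\rfloor\quad\text{for all }t\le T_0.$$

*Proof.* In the real process, regard an exhausted man and his replacement as the same token. If $\rho_i'$ counts the rejections of real token $i$, then $X_t=\sum_i\lfloor\rho'_i(t)/d\rfloor$. In both processes the tokens occupy the same *positions*: one at each woman seen so far, and one active position.

*A tail bound.* Put $\zeta=1/(4\sigma_0+4)$ and $\Pi=\lceil\log^6n\rceil$. Call a card *low* if its mark is at most $\zeta$. Stop both processes at $T_0$, or earlier as soon as one of the following occurs:

- there have been $n/2$ low cards, or $\Pi$ discards;
- some woman has appeared on $\Pi$ cards;
- some token has drawn $\Pi$ cards.

Before the stop, with conditional probability at least $\zeta/3$, the next card is low, is not discarded, and is its woman's first low card. With probability at least $3/4$ she then has no other low card by $T_0$, so the drawing token never draws again. Thus, in either process and from any stopping time,
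$$\mathbb P(\text{a given token makes more than $a$ further draws}\mid\text{past})\le(1-\zeta/4)^a.\tag{10}$$
The expected number of discards is at most $T_0d/n=O(\log^3n)$. Together with (10) and Chernoff's bound, this shows that whp there is no early stop.

*Discards avoid tokens with many draws.* Take $a=\lfloor d/4\rfloor$. Then (10) is at most $n^{-\gamma}$ for a constant $\gamma>0$. Call a draw *late* if its token has already made at least $a$ draws. The expected number of late draws in the two processes is at most $D=2(n+1)\Pi n^{-\gamma}$.

Call a step *irregular* if its woman has a card discarded at that step or earlier. There are at most $\Pi^2$ irregular steps. We exclude two events.

1. *A late draw occurs at an irregular step.* Lateness is known before the draw, and a step is irregular with conditional probability at most $(d+\Pi)/n$. So this event has probability at most $D(d+\Pi)/n=o(1)$.
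2. *A card is discarded whose woman earlier received a late draw.* For each woman, there are at most $\Pi^2$ steps at which the active real man has already proposed to her. At each such step her card is drawn with probability $1/n$. So this event has probability at most $D\Pi^2/n=o(1)$.

Outside these events, no woman with a discarded card ever receives a late draw.

At an irregular step, declare the active token and the token held by the woman to be *touched*, in both processes. The latest draw of each was a card of this woman, so each has made at most $a$ draws. By (10), with probability $1-O(\Pi^2n^{-\gamma})$, no touched token makes more than $a$ further draws. Touched tokens then have fewer than $d$ rejections and contribute nothing to either sum.

*The other tokens agree.* By induction, touched tokens occupy the same positions in the two processes, and the two tokens at any other position have equal rejection counts. Indeed, at a regular step the woman has received the same cards in both processes, so both make the same move. An irregular step affects only two positions, and leaves touched tokens in both. Hence the two sums are equal. ∎

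For the rest of this section and in Section 5, assume $v\gtrsim1$. By (6),
$$s_*=O(\log n),\qquad d/s_*=O(\log n),\qquad d=O(\log^2n).\tag{11}$$

**Lemma 8.** Suppose $u_M\le\log^2n$. Let $T$ be a random time with $\{T=t\}\in\mathcal G_t$ for all $t$, and put $\sigma=T/n$. Suppose that $\sigma/s_*\to1$ in probability, $f(\sigma)=O_P(\log^2n)$, and $L_T=n(1-e^{-\sigma})+O_P(\sqrt n)$. Then
$$X_T=(1+o_P(1))f(\sigma)+O_P\big(\sqrt{f(\sigma)}\big).$$
If $f(\sigma)\Rightarrow\Lambda$, then $X_T$ converges to the mixed Poisson law with mean $\Lambda$.

The hypothesis on $L_T$ always holds for deterministic $T$, since $\operatorname{Var}N_T\le\mathbb EN_T$.

*Proof.* By (6), $d\asymp s_*\log n$, so Lemma 7 applies with $T_0=\lceil2ns_*\rceil$. Condition on $T$ and $L=L_T$. By Lemma 6, any $r$ specified tokens all have at least $d$ rejections with probability
$$\binom{T-rd}L\Big/\binom TL=\prod_{i=0}^{rd-1}\Big(1-\frac L{T-i}\Big)=(1+o(1))(1-L/T)^{rd}.$$
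Here $r$ is fixed, and we used that $T-L\gtrsim n$ whp.

Now $L/T=p(\sigma)+O_P(n^{-1/2})$, and whp $L\sim n(1-e^{-s_*})=m-u_M\sim m$. Hence the $r$-th conditional factorial moment of $\#\{i:\rho_i(T)\ge d\}$ is $(1+o_P(1))f(\sigma)^r$.

The conditional probability that some $\rho_i(T)\ge2d$ is at most $(L+1)(1-L/T)^{2d}=o_P(1)$. So by Lemma 7 this count equals $X_T$ whp. Chebyshev's inequality and the method of moments give the two claims. ∎

## 5. Proofs of Theorem 3 and Corollary 4

Let $d\to\infty$, $k=o(n)$ and $\sigma=\sqrt d+\frac14+x$. Expanding $-\log(1-p)=p+p^2/2+O(p^3)$ gives, uniformly for bounded $x$,
$$dp(\sigma)=\sqrt d-\tfrac14-x+o(1),\qquad f(\sigma)\sim we^x,\qquad g(\sigma)=we^{-x}.\tag{12}$$

We also use two classical occupancy facts, for deterministic $T=O(n\log n)$. First, $N_T$ has mean $(1+o(1))g(T/n)$ and variance at most its mean. Second, $N_T\Rightarrow\mathrm{Poisson}(\lambda)$ if $g(T/n)\to\lambda$.

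**The stopping time in (a) and (b).** In both cases $u\to\infty$. We claim that
$$\tau=ns_*\big(1+o_P(1/\log n)\big).\tag{13}$$
DA makes at most $md$ proposals, so $O_P(d^2)$ cards are discarded by time $\tau$. If $u>\log^2n$, then (13) follows from (2) and (8).

If $u\le\log^2n$, then $s_*\sim\log n$ and $d\sim\log^2n$. Hence $f(s_*+x)\sim e^xu_M$ for fixed $x$. At $T=\lfloor n(s_*+x)\rfloor$, Lemma 8 gives
$$X_T-N_T-k=(e^x-1)u_M+(1-e^{-x})u_W+o_P(u).$$
For $x\neq0$ this has the sign of $x$ whp, which proves (13).

**The counts in (a) and (b).** If $v>\log^2n$, Theorem 1 gives $V/v\to1$ in probability. Otherwise choose deterministic times $T^\pm=ns_*(1\pm o(1/\log n))$ with $T^-\le\tau\le T^+$ whp. By (6) and (11), $f(T^\pm/n)\sim u_M$ and $g(T^\pm/n)\sim u_W$. Whp,
$$X_{T^-}\le U_M\le X_{T^+},\qquad N_{T^+}\le U_W\le N_{T^-}.$$
If $k<0$, apply Lemma 8 to the first pair of bounds. If $k\ge0$, apply the occupancy facts to the second. This proves (b) and the first claim of (a).

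**The ranks in (a).** Theorem 1 covers $u>\log^2n$, so assume $u\le\log^2n$. Then $s_*\sim\log n$, and (2) and (13) give $s(\mu_M)=s_*(1+o_P(1/\log n))$. By (2), it suffices to show that every stable $\mu$ satisfies
$$0\le Y(\mu_M)-Y(\mu)=o_P(n/\log^2n).\tag{14}$$

We use the truncation argument of [KMP, IM]. Condition on the first $\tau$ cards, and let $y_j$ refer to $\mu_M$. Let a matched woman $j$ declare all marks $\ge y_j$ unacceptable and reject her husband. Continue DA without new men. The result is stable in the truncated market.

Suppose $j$ has a better husband in some stable matching. That matching remains stable after truncation. By (F1), $j$ must therefore receive a mark below $y_j$ in the continuation. This must happen before any of the $U_W$ originally single women receives a proposal, since that ends the run.

At each proposal, the first event is at most $y_j/U_W$ times as likely as the second. So $j$ has a better stable husband with conditional probability at most $y_j/U_W$. Consequently
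$$\mathbb E\Big[\max_\mu\big(Y(\mu_M)-Y(\mu)\big)\ \Big|\ \text{first $\tau$ cards}\Big]\le\frac1{U_W}\sum_jy_j^2.$$

Whp $\tau\ge T_1=\lfloor\frac12n\log n\rfloor$. Apart from the $O_P(d^2)$ women with a discard, $y_j$ is then at most the least mark of $j$ among the first $T_1$ cards, taken as 1 if she has none. This minimum has second moment at most $2(n/T_1)^2$. Thus $\sum_jy_j^2=O_P(n/\log^2n)$. Since $U_W\to\infty$ in probability, (14) follows.

**Part (c).** Here $w^2\to\lambda$. By (12), $s_*=\log n+O(1)$ and $u,v\asymp1$. Also $f(\sigma)g(\sigma)\to\lambda$ whenever $\sigma=\log n+O(1)$.

Fix $i\ge\max(1,1-k)$, and let $T$ be the last time with $N_T=i$. Then
$$\{T=t\}=\{N_t=i,\ N_{t+1}=i-1\}\in\mathcal G_t.$$
The Poisson occupancy limit gives, for $x>0$,
$$\mathbb P\big(g(T/n)\le x\big)\to\mathbb P(\mathrm{Poisson}(x)\ge i)=\mathbb P(\Gamma_i\le x).$$
Hence $f(T/n)\Rightarrow\lambda/\Gamma_i$, and Lemma 8 applies. Since
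$$\{U_W\ge i\}=\{\tau\le T\}=\{X_T\ge i+k\},$$
we obtain
$$\mathbb P(U_W\ge i)\to\mathbb P\big(\mathrm{Poisson}(\lambda/\Gamma_i)\ge i+k\big)=\mathbb P(\Gamma_i\Gamma'_{i+k}\le\lambda).$$
Take $i=j$ if $k\ge0$, and $i=j+|k|$ if $k<0$. ∎

**Proof of Corollary 4.** By (12), $s_*=\sqrt d+\frac14+\theta+o(1)$, $u_M\sim we^\theta$ and $u_W\sim we^{-\theta}$. Since $|k|/n=O(e^{-\sqrt d})$, we have $r_M=s_*+o(1)$ and $r_W=dp(s_*)+o(1)$. Both are $O(\log n)$, so Theorem 3(a) gives the result. ∎

## 6. The conjecture of Kanoria, Min and Qian

Fix $\epsilon\in(0,1)$ and $\nu>\epsilon$. Let $k<0$ with $|k|\le n^{1-\epsilon}$, and consider the man-optimal matching. Conjecture 1 in the appendix of the arXiv version of [KMQ] asserts that there are $d^*\sim b^2$ and $G=\Theta(\log n)$ such that whp:

- **(W)** if $d\le d^*$, then $R_M/R_W\ge1-(1+\epsilon)/G$ and $U_M>(\nu-\epsilon)|k|$;
- **(S)** if $d>d^*$, then $R_M/R_W\le1-(1-\epsilon)/G$ and $U_M<(\nu+\epsilon)|k|$.

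**Corollary 9.** Let $\nu_0=1/(\sqrt e-1)\approx1.54$. If $|k|\to\infty$ and $\nu<\nu_0$, the conjecture holds with
$$d^*=b^2-\big(\tfrac12+\log(\nu^2+\nu)\big)b,\qquad G=\frac b{\log(1+1/\nu)-1/2}.$$
It fails if $k$ is fixed. It also fails if $|k|\to\infty$ and $\nu-\epsilon>\nu_0$.

*Proof.* Write $d=b^2+c_nb$, and pass to a subsequence on which $c_n\to c\in[-\infty,\infty]$. First let $|k|\to\infty$.

*Finite $c$.* Here $w^2/k^2\to e^{-c-1/2}$. Define $\alpha>0$ by $\alpha(1+\alpha)=e^{-c-1/2}$. Corollary 4 gives, in probability,
$$U_M/|k|\to\alpha,\qquad b\,(1-R_M/R_W)\to\log(1+1/\alpha)-\tfrac12.\tag{15}$$
The number $\alpha$ decreases in $c$ and equals $\nu$ at the stated $d^*$. This proves (W) and (S) for finite $c$.

By (F2), $U_M/|k|$ tends in probability to $\infty$ if $c=-\infty$, and to $0$ if $c=\infty$. The same holds for $u_M/|k|$, because raising $d$ lowers $f$, raises $s_*$, and so lowers $u_M=g(s_*)+k$. It remains to check the ranks in these two cases.

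*Case $c=-\infty$.* We have $dp(s_*)\le\log(n/u_M)\le s_*+|k|/u_M$, and hence $r_W-r_M\le2|k|/u_M=o(1)$. Either $u_M\ge n^{1-\epsilon/2}$ or $r_M\ge s_*\gtrsim\log n$. In both cases $r_W/r_M\le1+o(1/\log n)$, and Theorem 3(a) gives (W).

*Case $c=\infty$.* DA ends no later than the time at which $m$ distinct women have appeared on the cards. That time is $n(b+o_P(1))$, so $s(\mu_M)\le b+o_P(1)$. Theorem 2 gives $s(\mu_M)\sim b$ whp. By (2),
$$\frac{R_M}{R_W}=\frac{s(\mu_M)^2}d\big(1+o_P(1/b)\big)\le\frac{1+o_P(1/b)}{1+c_n/b},$$
which gives (S).

*The negative claims.* Suppose some $d^*$ and $G$ work. Along a subsequence, the degrees $\lfloor d^*\rfloor$ and $\lfloor d^*\rfloor+1$ have the same limit $c$.

If $|k|\to\infty$, the two bounds on $U_M$ force $c$ to be finite and $\alpha\ge\nu-\epsilon$. When $\nu-\epsilon>\nu_0$, (15) then gives $R_M>R_W$ whp, contradicting (S).

If $k$ is fixed, (W) requires $\mathbb P(U_M=0)\to0$. By Theorem 3(c) and (F2), this forces $c=-\infty$. The same two results then give $U_M\to\infty$ in probability, contradicting (S). ∎
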